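\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[text={14.7cm,21.2cm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\Norm}{\mathbf{N}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Hol}{\operatorname{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[H\"older forms and snowflake currents]{Short proofs of Z\"ust's theorems on H\"older forms and snowflake currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

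\begin{abstract}
Z\"ust proved that the integral of $f\,dg_1\wedge\dots\wedge dg_n$ over a box, and more generally every locally normal metric $n$-current, extends to H\"older functions whose exponents add up to more than $n$. He also proved that no nonzero current extends if the sum is at most $n$. We give short proofs of these theorems in their full generality. Existence follows from one integration by parts, a geometric mean and a geometric series. Nonexistence follows from an exact identity for sawtooth functions, which uses only the axioms of a current.
\end{abstract}

\maketitle

\section{Introduction}

Let $f,g_1,\dots,g_n$ be H\"older continuous of orders $\alpha,\beta_1,\dots,\beta_n\in(0,1]$ on a box $A\subset\R^n$, and put
\[ \gamma:=\alpha+\beta_1+\dots+\beta_n. \]
Although the $g_i$ may be nowhere differentiable, Z\"ust \cite{zust} showed that
\[ \int_A f\,dg_1\wedge\dots\wedge dg_n \]
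exists as a limit of Riemann sums if $\gamma>n$. The case $n=1$ is due to Young \cite{young}. Under the same condition Z\"ust extended every locally normal current on a locally compact metric space $(X,d)$ to H\"older functions, and he proved that for $\gamma\le n$ only the zero current has such an extension. Thus the snowflake space $(X,d^\alpha)$ carries all locally normal $n$-currents of $X$ if $\alpha>\frac n{n+1}$, and no nonzero $n$-current if $\alpha\le\frac n{n+1}$. We reprove these three results as Theorems~\ref{box}, \ref{ext} and~\ref{zero}.

In \cite{zust} the box integral comes from two estimates proved together by induction on $n$. Currents are treated separately, by a Cauchy sequence of Lipschitz approximations and further limit arguments for linearity and continuity. The shortest alternative known to us is that of Brezis and Nguyen \cite{bn}, presented for H\"older functions in \cite{hms}. It extends the functions to one more dimension, applies Stokes' theorem there and uses Sobolev bounds for the extension. In metric spaces a related argument uses the product of a current with an interval \cite{zust2}. Other approaches rely on paraproducts \cite{sy}, sewing \cite{ast} or charges \cite{bou1}.

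Our proof needs neither an extra dimension nor an inductive estimate. Integration by parts bounds the integral by the supremum norm of any one of the $n+1$ functions times the Lipschitz norms of the others. A weighted geometric mean of these $n+1$ bounds is a product in which each factor involves a single function, so the functions can be treated one at a time. The condition $\gamma>n$ says exactly that suitable weights exist. Linearity and continuity then come with the extension of a bounded multilinear form from a dense subspace. This one argument serves for boxes and currents alike.

The decomposition used here is an elementary case of the $J$-method of Lions and Peetre \cite{lp}. That Jacobians can be defined by multilinear interpolation is known, see the remarks in \cite[Section 2]{go}. Bouafia \cite{bou2} uses sums of geometric means, applied to currents instead of functions, to define fractional currents. For normal currents the integration by parts estimate goes back to Ambrosio and Kirchheim \cite[Section 5]{ak}. Our contribution to the existence theorems is the short, direct route. Its price is a worse dependence of the constants on $\gamma-n$, about which the theorems make no claim.

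The last section contains the larger simplification. The nonexistence proof in \cite{zust} pushes a current forward to $\R^n$, averages it to get finite mass, builds from this a nonzero translation invariant current, identifies that with a multiple of $[\R^n]$ and concludes with a lacunary series. We replace all five steps by the identity \eqref{saw}, valid on $X$ itself. Oscillating functions are the usual source of counterexamples in this subject \cite{young,zust,bn}. The point here is that for sawtooth functions the locality axiom makes the computation exact for every current. We are not aware of an earlier proof along these lines.

\section{Decomposition of H\"older continuous functions}

Let $(X,d)$ be a metric space and $\alpha\in(0,1]$. We write $\Hol^\alpha(u)$ for the $\alpha$-H\"older constant of $u:X\to\R$, and $\Hol^\alpha_b(X)$ for the space on which the norm
\[ \|u\|_\alpha:=\max\{\|u\|_\infty,\Hol^\alpha(u)\} \]
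is finite. For $\alpha=1$ we write $\Lip(u)$, $\Lip_b(X)$ and $\|u\|_{\Lip}$. A sequence \emph{converges boundedly} in $\Hol^\alpha_b(X)$ if it converges uniformly and its $\alpha$-H\"older constants are bounded. Splitting $|u(x)-u(y)|$ into two powers gives
\begin{equation}\label{interp}
\Hol^a(u)\le(2\|u\|_\infty)^{1-a/\alpha}\Hol^\alpha(u)^{a/\alpha}\qquad\text{for }0<a<\alpha.
\end{equation}
Hence $\|u\|_a\le2\|u\|_\alpha$, and bounded convergence in $\Hol^\alpha_b(X)$ implies convergence in the norm $\|\cdot\|_a$.

The first lemma is a variant of McShane's infimum construction \cite{mcshane}, which is used for the same purpose in Semmes' appendix to \cite{gromov} and in \cite{zust}.

\begin{lem}\label{approx}
Let $u\in\Hol^\alpha_b(X)$ and $H=\Hol^\alpha(u)$. For every $\epsilon>0$ there is a function $u_\epsilon\in\Lip_b(X)$ such that
\begin{enumerate}
\item $\Lip(u_\epsilon)\le H\epsilon^{\alpha-1}$ and $\Hol^\alpha(u_\epsilon)\le H$,
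\item $0\le u-u_\epsilon\le H\epsilon^\alpha$,
\item $u_\epsilon(x)=u(x)$ if $u$ is constant on the ball $B(x,\epsilon)$, or if $\Lip(u)\le H\epsilon^{\alpha-1}$.
\end{enumerate}
In particular $u_\epsilon\to u$ boundedly as $\epsilon\to0$.
\end{lem}

\begin{proof}
The function $\rho:=\min\{\epsilon^{\alpha-1}d,d^\alpha\}$ is a metric, being an increasing concave function of $d$. It equals $d^\alpha$ where $d\ge\epsilon$, so $\rho\ge d^\alpha-\epsilon^\alpha$ everywhere. Put
\[ u_\epsilon(x):=\inf_{y\in X}\,\bigl(u(y)+H\rho(x,y)\bigr). \]
The term $y=x$ equals $u(x)$. Every term is at least $u(x)-H\epsilon^\alpha$, and at least $u(x)$ in the two cases of (3). This proves (2) and (3). Finally, $u_\epsilon$ is $H$-Lipschitz with respect to $\rho$, which is (1).
\end{proof}

\begin{lem}\label{decomp}
Let $0<a<1$ and $1-a<\theta\le1$. Every $u\in\Lip_b(X)$ is a finite sum of functions $v_k\in\Lip_b(X)$ with
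\[ \sum_k\|v_k\|_\infty^{\theta}\,\|v_k\|_{\Lip}^{1-\theta}\le\frac{2}{1-2^{1-a-\theta}}\,\|u\|_a. \]
\end{lem}

\begin{proof}
Assume $\|u\|_a=1$ and apply Lemma~\ref{approx} with the exponent $a$. Let $v_0:=u_1$ and $v_k:=u_{2^{-k}}-u_{2^{1-k}}$ for $k\ge1$. By (3) we have $u_\epsilon=u$ for small $\epsilon$, so the sum of the $v_k$ is finite and equals $u$. By (1) and (2),
\[ \|v_k\|_\infty\le2\cdot2^{-ka},\qquad\|v_k\|_{\Lip}\le2\cdot2^{k(1-a)}. \]
The $k$-th term is therefore at most $2\cdot2^{k(1-a-\theta)}$.
\end{proof}

Both existence theorems rest on the next statement.

\begin{prop}\label{key}
Let $\alpha_0,\dots,\alpha_n\in(0,1]$ have sum greater than $n$, and let $\Lambda$ be an $(n+1)$-linear form on $\Lip_b(X)$ such that
\begin{equation}\label{hyp}
|\Lambda(u_0,\dots,u_n)|\le M\,\|u_i\|_\infty\prod_{j\ne i}\|u_j\|_{\Lip}\qquad\text{for }i=0,\dots,n.
\end{equation}
Then $\Lambda$ has a unique extension $\bar\Lambda$ to $\prod_i\Hol^{\alpha_i}_b(X)$ that is continuous under bounded convergence. It is multilinear, and
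\begin{equation}\label{bound}
|\bar\Lambda(u_0,\dots,u_n)|\le CM\prod_i\|u_i\|_{\alpha_i},
\end{equation}
where $C$ depends only on the exponents.
\end{prop}

\begin{proof}
Since $\sum_i(1-\alpha_i)<1$, there are weights $\theta_i>1-\alpha_i$ with $\sum_i\theta_i=1$. Choose $a_i$ with $1-\theta_i<a_i<\alpha_i$. Raising the $i$-th inequality in \eqref{hyp} to the power $\theta_i$ and multiplying gives
\[ |\Lambda(u_0,\dots,u_n)|\le M\prod_i\|u_i\|_\infty^{\theta_i}\,\|u_i\|_{\Lip}^{1-\theta_i}. \]
Decompose each $u_i$ by Lemma~\ref{decomp} with the parameters $a_i,\theta_i$, expand $\Lambda$, and apply this inequality to every term. The resulting multiple sum is a product of $n+1$ single sums, so
\[ |\Lambda(u_0,\dots,u_n)|\le C'M\prod_i\|u_i\|_{a_i}. \]
Hence $\Lambda$ extends to a bounded multilinear form on the product of the closures of $\Lip_b(X)$ in the spaces $\Hol^{a_i}_b(X)$. By Lemma~\ref{approx} and \eqref{interp} the $i$-th closure contains $\Hol^{\alpha_i}_b(X)$. Continuity under bounded convergence and \eqref{bound} follow from \eqref{interp}, and uniqueness from Lemma~\ref{approx}.
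\end{proof}

\section{The Riemann-Stieltjes integral on boxes}

\subsection{Definition}

A box is a set $B=\prod_{i=1}^n[s_i,t_i]$ with $s_i<t_i$. Its faces $B_{(i,0)}$ and $B_{(i,1)}$, on which $x_i=s_i$ and $x_i=t_i$, are regarded as boxes in $\R^{n-1}$ by dropping $x_i$. Let $\Part_k$ be the partition of a box $A$ into $2^{kn}$ translates of $2^{-k}A$, and choose a point $\xi_B$ in each $B\in\Part_k$.

The definition in \cite[Section 3.1]{zust} is recursive. For $n=0$ the integral is evaluation at the point. For $n\ge1$ and $g=(g_1,\dots,g_n)$ one sets
\begin{align*}
\int_{\partial B}g_1\,d(g_2,\dots,g_n)&:=\sum_{i=1}^n\sum_{j=0}^1(-1)^{i+j}\int_{B_{(i,j)}}g_1\,d(g_2,\dots,g_n),\\
\int_Af\,dg&:=\lim_{k\to\infty}\sum_{B\in\Part_k}f(\xi_B)\int_{\partial B}g_1\,d(g_2,\dots,g_n).
\end{align*}
If $\gamma>n$, then $\beta_1+\dots+\beta_n>n-1$, so the integrals over the faces satisfy the corresponding condition in dimension $n-1$.

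\subsection{Existence}

\begin{thm}\label{box}
Let $A\subset\R^n$ be a box and $\gamma>n$. For $f\in\Hol^\alpha_b(A)$ and $g_i\in\Hol^{\beta_i}_b(A)$ the limit $\int_Af\,dg$ exists and does not depend on the points $\xi_B$. Moreover:
\begin{enumerate}
\item $\int_A$ is $(n+1)$-linear.
\item $\int_Af\,dg=\int_Af\det Dg\,d\Le^n$ if $g$ is Lipschitz.
\item $\int_Af_m\,dg_m\to\int_Af\,dg$ if $f_m\to f$ boundedly in $\Hol^\alpha_b(A)$ and $g_{m,i}\to g_i$ boundedly in $\Hol^{\beta_i}_b(A)$ for every $i$.
\end{enumerate}
The properties (2) and (3) determine $\int_A$.
\end{thm}

\begin{proof}
For Lipschitz functions on a box $B\subset\R^n$ put
\[ \Lambda_B(u_0,\dots,u_n):=\int_Bu_0\det D(u_1,\dots,u_n)\,d\Le^n, \]
understood as evaluation if $n=0$. We check \eqref{hyp} with $M=\Le^n(B)+\Haus^{n-1}(\partial B)$ for $n\ge1$. The case $i=0$ is Hadamard's inequality, and by antisymmetry it remains to treat $i=1$. For smooth functions this case follows from Stokes' formula
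\[ \int_Bu_0\,du_1\wedge\eta=\int_{\partial B}u_0u_1\,\eta-\int_Bu_1\,du_0\wedge\eta,\qquad\eta=du_2\wedge\dots\wedge du_n. \]
Any Lipschitz or H\"older function on $B$ extends to $\R^n$ with the same supremum norm and the same constant \cite{mcshane}, and is thus the bounded limit of its mollifications. In the Lipschitz case their gradients are bounded and converge almost everywhere, so \eqref{hyp} passes to the limit.

Proposition~\ref{key} now yields $\bar\Lambda_A$. It satisfies (1) and (3), and (2) follows by approximating $f$ uniformly. By Lemma~\ref{approx} no other function satisfies (2) and (3).

It remains to see that the Riemann sums converge to $\bar\Lambda_A(f,g)$. Let $n\ge1$. For $B\in\Part_k$ let $\varphi:A\to B$ be the map $x\mapsto p+2^{-k}x$ onto $B$, and let $c\in\R^n$. The identities
\begin{gather*}
\bar\Lambda_A(f,g)=\sum_{B\in\Part_k}\bar\Lambda_B(f,g),\qquad\bar\Lambda_B(f,g)=\bar\Lambda_A(f\circ\varphi,g\circ\varphi-c),\\
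\bar\Lambda_B(1,g)=\sum_{i,j}(-1)^{i+j}\bar\Lambda_{B_{(i,j)}}(g_1,\dots,g_n)
\end{gather*}
hold for smooth functions, hence by continuity for H\"older functions. If $u$ is $a$-H\"older, then
\[ \|u\circ\varphi-u(\xi_B)\|_a\le\max\{1,\diam A\}\,2^{-ka}\Hol^a(u). \]
So the second identity and \eqref{bound} give $|\bar\Lambda_B(f-f(\xi_B),g)|\le K2^{-k\gamma}$, where $K$ equals $\Hol^\alpha(f)\prod_i\Hol^{\beta_i}(g_i)$ times a constant depending on $A$ and the exponents. Summing over $B$,
\[ \Bigl|\bar\Lambda_A(f,g)-\sum_{B\in\Part_k}f(\xi_B)\,\bar\Lambda_B(1,g)\Bigr|\le K2^{k(n-\gamma)}\to0. \]
By induction on $n$ the recursive integral agrees with $\bar\Lambda$ on the faces of $B$. The third identity then says that $\bar\Lambda_B(1,g)=\int_{\partial B}g_1\,d(g_2,\dots,g_n)$, so the sum above is the Riemann sum.
\end{proof}

\section{Currents in snowflake spaces}

\subsection{Preliminaries}

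From now on $X$ is locally compact. The subscript $c$ indicates compact support, $\Hol^a_\loc(X)$ consists of the functions that are $a$-H\"older on every compact set, and ``near'' means ``on a neighborhood of''. We call a function
\[ S:\Hol^\alpha_c(X)\times\Hol^{\beta_1}_\loc(X)\times\dots\times\Hol^{\beta_n}_\loc(X)\to\R \]
a \emph{current of type $(\alpha,\beta)$} if it has the following properties.
\begin{enumerate}
\item (multilinearity) $S$ is linear in each argument.
\item (locality) $S(f,\pi^1,\dots,\pi^n)=0$ if some $\pi^i$ is constant near $\spt f$.
\item (continuity) $S(f_j,\pi_j)\to S(f,\pi)$ if $f_j\to f$ boundedly in $\Hol^\alpha_b(X)$ with supports in a fixed compact set, and $\pi^i_j|_K\to\pi^i|_K$ boundedly in $\Hol^{\beta_i}_b(K)$ for every $i$ and every compact $K$.
\end{enumerate}
These are the properties required of an extension in \cite[Section 4.2]{zust}. If all exponents equal $1$, they define Lang's space $\D_n(X)$ of metric currents \cite{lang}. If all equal $\alpha$, they define $\D_n(X,d^\alpha)$.

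Let $T\in\D_n(X)$. For $n\ge1$ its boundary $\partial T\in\D_{n-1}(X)$ is given by
\[ \partial T(f,\pi^1,\dots,\pi^{n-1})=T(\tau,f,\pi^1,\dots,\pi^{n-1}), \]
where $\tau\in\Lip_c(X)$ is any function equal to $1$ near $\spt f$. The mass $\Mass_V(T)$ in an open set $V$ is the supremum of the finite sums $\sum_mT(f_m,\pi_m)$ with $\spt f_m\subset V$, $\sum_m|f_m|\le1$ and $\Lip(\pi^i_m)\le1$. In particular, if the mass is finite,
\begin{equation}\label{mass}
|T(f,\pi)|\le\Mass_V(T)\,\|f\|_\infty\prod_i\Lip(\pi^i)\qquad\text{for }\spt f\subset V.
\end{equation}
The current is \emph{locally normal}, $T\in\Norm_{n,\loc}(X)$, if $\Norm_V(T):=\Mass_V(T)+\Mass_V(\partial T)$ is finite for all relatively compact open $V$. For $n=0$ the second term is absent.

We quote two basic rules from \cite[Proposition 2.4]{lang}. Every $T\in\D_n(X)$ is alternating in $\pi^1,\dots,\pi^n$, and for locally Lipschitz $g,h$ and $\pi'=(\pi^2,\dots,\pi^n)$,
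\begin{equation}\label{product}
T(f,gh,\pi')=T(fg,h,\pi')+T(fh,g,\pi').
\end{equation}

Below, $f_\epsilon$ and $\pi^i_\epsilon$ denote the approximations of Lemma~\ref{approx} for the exponents $\alpha$ and $\beta_i$. By part (3) of that lemma, $\spt f_\epsilon$ lies in any given compact neighborhood of $\spt f$ for small $\epsilon$. Likewise, if $\pi^i$ is constant near $\spt f$, then $\pi^i_\epsilon$ equals the same constant near $\spt f_\epsilon$ for small $\epsilon$.

\begin{lem}\label{dense}
A current $S$ of type $(\alpha,\beta)$ is determined by its values on $\Lip_c(X)^{n+1}$.
\end{lem}

\begin{proof}
If $\tau\in\Lip_c(X)$ equals $1$ near $\spt f$, then $S(f,\pi)=S(f,\tau\pi)=\lim_{\epsilon\to0}S(f_\epsilon,(\tau\pi)_\epsilon)$.
\end{proof}

\subsection{Extension to H\"older functions}

\begin{thm}\label{ext}
If $\gamma>n$, every $T\in\Norm_{n,\loc}(X)$ has a unique extension to a current $\bar T$ of type $(\alpha,\beta)$. In particular, $\Norm_{n,\loc}(X)$ is a subspace of $\D_n(X,d^\alpha)$ for $\frac n{n+1}<\alpha\le1$.
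\end{thm}

\begin{proof}
Uniqueness is Lemma~\ref{dense}. For $\sigma\in\Lip_c(X)$ and $u_i\in\Lip_b(X)$ put
\[ \Lambda_\sigma(u_0,\dots,u_n):=T(\sigma u_0,u_1,\dots,u_n). \]
Choose a relatively compact open set $V\supset\spt\sigma$ and a Lipschitz function $\tau:X\to[0,1]$ with support in $V$ that equals $1$ near $\spt\sigma$. We check \eqref{hyp} with $M=2\|\sigma\|_{\Lip}\Norm_V(T)$. The case $i=0$ is \eqref{mass}, and by alternation it remains to treat $i=1$. With $h=\sigma u_0$ and $u'=(u_2,\dots,u_n)$, the rule \eqref{product} applied to $T(\tau,hu_1,u')$ gives
\[ T(h,u_1,u')=\partial T(hu_1,u')-T(\tau u_1,h,u'). \]
Now apply \eqref{mass} to both terms and use $\|h\|_{\Lip}\le2\|\sigma\|_{\Lip}\|u_0\|_{\Lip}$. Thus Proposition~\ref{key} yields $\bar\Lambda_\sigma$.

Let $f\in\Hol^\alpha_c(X)$ and let $\sigma=1$ near $\spt f$. Then $\sigma f_\epsilon=f_\epsilon$ for small $\epsilon$, so for $\pi^i\in\Hol^{\beta_i}_b(X)$,
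\[ \bar\Lambda_\sigma(f,\pi)=\lim_{\epsilon\to0}T(f_\epsilon,\pi_\epsilon). \]
The right side does not involve $\sigma$, and it vanishes if some $\pi^i$ is constant near $\spt f$. Consequently, for $\pi^i\in\Hol^{\beta_i}_\loc(X)$ the number
\[ \bar T(f,\pi):=\bar\Lambda_\sigma(f,\sigma\pi) \]
is independent of $\sigma$, and $\bar T$ is local and extends $T$. One $\sigma$ serves for all $f$ supported in a given compact set, and multiplication by $\sigma$ turns bounded convergence on $\spt\sigma$ into bounded convergence on $X$. So $\bar T$ inherits multilinearity and continuity from $\bar\Lambda_\sigma$.
\end{proof}

\subsection{Stokes' theorem}

\begin{cor}\label{stokes}
Let $T\in\Norm_{n,\loc}(X)$, $n\ge1$ and $\gamma>n$. If $f=1$ near $\spt g_1$, then
\[ \bar T(f,g_1,\dots,g_n)=\overline{\partial T}(g_1,\dots,g_n). \]
\end{cor}

\begin{proof}
The right side is defined because $\partial\partial T=0$ and $\beta_1+\dots+\beta_n>n-1$. By locality we may assume that all $g_i$ have compact support. For small $\epsilon$ we have $f_\epsilon=1$ near $\spt(g_1)_\epsilon$, so $T(f_\epsilon,g_\epsilon)=\partial T(g_\epsilon)$. Let $\epsilon\to0$.
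\end{proof}

This contains the results of \cite[Section 3.4]{zust} on an oriented Lipschitz manifold $N$ of dimension $n$. By the classical Stokes theorem for Lipschitz functions, integration over $N$ is a locally normal current $[N]$ with $\partial[N]=[\partial N]$. Define $\int_Nf\,dg$ as its extension. Corollary~\ref{stokes} is then Stokes' theorem for H\"older functions. If $f$ is supported in a positively oriented chart, $\int_Nf\,dg$ equals the box integral in that chart. Indeed, both are local by Lemma~\ref{approx}(3), so we may take $g$ supported in the chart as well, and then they agree on the approximations $(f_\epsilon,g_\epsilon)$. By a partition of unity, this property and linearity determine $\int_N$.

\subsection{Nonexistence at and below the critical exponent}

No assumption on the mass is made in the last theorem, and the rule \eqref{product} is not needed.

\begin{thm}\label{zero}
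If $n\ge1$ and $\gamma\le n$, every current of type $(\alpha,\beta)$ is zero. Thus no nonzero $T\in\D_n(X)$ has an extension as in Theorem~\ref{ext}, and $\D_n(X,d^\alpha)=\{0\}$ for $\alpha\le\frac n{n+1}$.
\end{thm}

\begin{proof}
Let $S$ be such a current. By Lemma~\ref{dense} it suffices to show that $S(f,\pi)=0$ for $f,\pi^1,\dots,\pi^n\in\Lip_c(X)$. Note that locality also holds when an argument is only locally constant near the support of the first one, as one sees by splitting the first argument with a finite Lipschitz partition of unity.

Choose $1$-periodic Lipschitz functions $c,s:\R\to\R$ with
\[ c(t)+c(t+\tfrac12)=1\ \text{ on }\R,\qquad c=0\ \text{ on }[\tfrac13,\tfrac23],\qquad s(t)=t\ \text{ on }[-\tfrac25,\tfrac25]. \]
For instance, let $c$ equal $1$ on $[-\frac16,\frac16]$ and interpolate both functions linearly. Then $s(t)-t$ is locally constant near $\spt c$. For $\lambda\ge1$ and $e\in\{0,\frac12\}^n$ put
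\[ f_{\lambda,e}:=f\prod_{i=1}^nc(\lambda\pi^i+e_i),\qquad\pi^i_{\lambda,e}:=s(\lambda\pi^i+e_i). \]
We have $\sum_ef_{\lambda,e}=f$, and $\pi^i_{\lambda,e}-\lambda\pi^i$ is locally constant near $\spt f_{\lambda,e}$. Multilinearity and locality therefore give
\begin{equation}\label{saw}
\lambda^nS(f,\pi)=\sum_eS(f_{\lambda,e},\pi^1_{\lambda,e},\dots,\pi^n_{\lambda,e}).
\end{equation}
The functions on the right have supremum norm $O(1)$ and Lipschitz constant $O(\lambda)$. By \eqref{interp} their $a$-H\"older constants are $O(\lambda^a)$ for every $a\in(0,1]$. So $\lambda^{-\alpha}f_{\lambda,e}$ and $\lambda^{-\beta_i}\pi^i_{\lambda,e}$ tend to zero boundedly in $\Hol^\alpha_b(X)$ and $\Hol^{\beta_i}_b(X)$ as $\lambda\to\infty$, and $\spt f_{\lambda,e}\subset\spt f$. Dividing \eqref{saw} by $\lambda^\gamma$ and using the continuity of $S$, we obtain
\[ \lambda^{n-\gamma}S(f,\pi)\to0. \]
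Since $n-\gamma\ge0$, it follows that $S(f,\pi)=0$.
\end{proof}

The same computation shows that Theorem~\ref{box} is sharp. If a function with the properties (2) and (3) of that theorem existed for $\gamma\le n$, then $f=1$ and $\pi=\mathrm{id}$ would give $\lambda^{n-\gamma}\Le^n(A)\to0$.

\end{document}
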